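# Convex Least Squares at the Boundary: Inconsistency in Three or More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least squares estimator of a convex regression function is consistent in the interior of the support, but its rate of convergence over the whole support of a random design has been unknown. We find this rate, up to logarithmic factors, for supports with a smooth, positively curved boundary. With $d\ge2$ regressors, the out-of-sample squared error is of order $n^{(d-3)/(d+1)}$. The estimator is therefore inconsistent when $d=3$ and diverges when $d\geq4$, however it is extended from the data points. More generally, it is consistent in $L_p$ if and only if $p<(d+1)/(d-1)$. A boundary correction without tuning parameters restores the minimax rate up to logarithmic factors.

**Keywords:** convex regression, shape restrictions, boundary behavior, random polytopes.

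**JEL classification:** C13, C14.

## 1 Introduction

Convex regression, which goes back to Hildreth (1954), is a standard nonparametric method for estimating cost and production functions; see Kuosmanen (2008). Its appeal is that the shape restriction replaces the bandwidth. In applications the fitted function is evaluated at new values of the regressors, for example when a regulator sets cost targets from historical data; see Liao, Dai, Lim, and Kuosmanen (2024). The relevant criterion is then the error integrated over the distribution of the regressors.

Little is known about this criterion. Seijo and Sen (2011) and Lim and Glynn (2012) prove uniform consistency on compact subsets of the interior. The known rates for random designs require the fit to be bounded or Lipschitz with a prescribed constant; see Lim (2014), Balázs, György, and Szepesvári (2015), Han and Wellner (2016), and Mazumder et al. (2019). On a ball, the minimax rate over bounded convex functions is $n^{-2/(d+1)}$ (Han and Wellner, 2016), and the bounded least squares estimator attains it (Kur, Dagan, and Rakhlin, 2019). Kur, Gao, Guntuboyina, and Sen (2024) obtain the first multivariate rates for the *unrestricted* estimator, for the in-sample error on a fixed grid in a polytope. They note that no earlier rates exist and that the random design case appears difficult.

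Some negative results are available. Ghosal and Sen (2017) and Liao et al. (2024) show that the unrestricted estimator is inconsistent at an endpoint of an interval and at a corner of a cube, respectively. Balázs (2016) and Han and Wellner (2016) show by example that its expected loss can be infinite. Lower bounds caused by bias in the interior appear in the recent preprint arXiv:2612.35456. None of these results says whether the integrated error tends to zero: a single point has measure zero, and an infinite expectation is compatible with convergence in probability.

In this paper we determine the order of the integrated error when the support is smooth and positively curved. The error is governed by
$$N=n^{(d-1)/(d+1)},$$
the order of the number of vertices of the convex hull of the design. Some design point lies just outside the hull of the others, at about $1/N$ times the usual distance. If its error is large and positive, least squares interpolates it. Convexity then forces an error of order $N$ on a region of probability $1/n$, so the $p$-th power loss is at least $N^p/n$. We show that this bound is sharp up to logarithms for $p\ge 2$. Two nearly coincident end points produce the same effect in the univariate examples with infinite risk. What changes with several regressors is that the number of opportunities grows polynomially, so that the effect appears in a typical sample.

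The main technical difficulty is to bound the fitted values near the boundary from above. Convexity pushes them upward, and empirical process bounds for bounded classes do not apply. We need two such bounds. The first holds on average and loses no logarithm, which is essential when $d=3$. The second is uniform and polylogarithmic.

Section 2 presents the lower and upper bounds. Section 3 discusses the boundary correction, and Section 4 concludes. Proofs appear in the Appendix and technical lemmas in the Supplementary Material.

## 2 Convex regression at the boundary

### 2.1 Estimator

Consider the model
$$Y=m(X)+\varepsilon,\qquad X\in\Omega\subset\mathbf R^d,\quad d\ge2 .$$
Given a sample $(Y_i,X_i)_{i=1}^n$, let $\mathcal S_n$ be the set of solutions to
$$\min\Big\{\sum_{i=1}^n(Y_i-f(X_i))^2:\ f:\Omega\to\mathbf R\text{ convex}\Big\}.$$
All solutions share the same fitted values $\hat\theta_i=f(X_i)$, but they differ elsewhere. When the $X_i$ are interior to $\Omega$, a vector $\theta$ consists of the values of a convex function if and only if each $X_i$ has a *supporting plane*. This is an affine function $\ell_i$ with $\ell_i(X_i)=\theta_i$ and $\ell_i(X_j)\le\theta_j$ for all $j$.

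Following Liao et al. (2024), we single out the solution
$$\hat m=\max_{1\le i\le n}\ell_i,$$
where $\ell_i$ is the supporting plane of $\hat\theta$ at $X_i$ whose gradient has the smallest Euclidean norm. With $P$ the distribution of $X$, the loss is
$$R_p(f)=\int_\Omega|f-m|^p\,\mathrm dP,\qquad 1\le p<\infty .$$

**Assumption 2.1.** $(Y_i,X_i)_{i=1}^n$ is an i.i.d. sample such that

1. $\Omega$ is a convex body with a $C^2$ boundary of everywhere positive Gaussian curvature;
2. $X$ has a Lebesgue density on $\Omega$, bounded away from zero and infinity;
3. $\varepsilon$ is independent of $X$, centered, and sub-Gaussian, and $\Pr(\varepsilon>x)>0$ for every $x$;
4. $m$ is convex and $\sup_\Omega|m|\le b<\infty$.

The leading example is a uniform design on a ball with Gaussian errors.

### 2.2 Inconsistency

Our first result applies to all solutions at once.

**Theorem 2.1.** *Suppose that Assumption 2.1 holds and that $m$ is Lipschitz. Let $p\ge1$.*

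*(i) For every $\eta>0$ there is $c_\eta>0$ such that*
$$\liminf_{n\to\infty}\Pr\Big(R_p(f)\ge c_\eta\frac{N^p}{n}\ \text{ for all }f\in\mathcal S_n\Big)\ge1-\eta .$$

*(ii) There are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $x\ge1$,*
$$\Pr\Big(R_p(f)\ge x\frac{N^p}{n}\ \text{ for all }f\in\mathcal S_n\Big)\ge c\,x^{-1/p}.$$

The proof exhibits measurable subsets of both events. Part (i) holds even when $m=0$, and no rule for choosing subgradients can avoid it. Part (ii) implies that $\mathbb E\|f-m\|_{L_p(P)}=\infty$ for every measurable selection $f\in\mathcal S_n$ and all large $n$.

**Remark 2.1.** Theorem 2.1 remains true if $m$ and the candidate functions are also required to be nondecreasing in each coordinate, as is common for cost functions.

### 2.3 Rate of convergence

**Theorem 2.2.** *Suppose that Assumption 2.1 holds and let $p\ge1$. There is $a=a(d,p)$ such that*
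$$R_p(\hat m)=O_P\Big((\log n)^a\Big[n^{-\min(p,2)/(d+1)}+\frac{N^p}{n}\Big]\Big).$$

For $p\ge2$ the second term dominates, so the two theorems match up to the logarithmic factor. Since the lower bound contains no logarithm, the threshold for consistency is exact.

**Corollary 2.1.** *Under the conditions of Theorem 2.1, $R_p(\hat m)\to0$ in probability if $p<(d+1)/(d-1)$. If $p\ge(d+1)/(d-1)$, no selection from $\mathcal S_n$ has this property.*

For the squared error there are three regimes.

| Dimension | Order of $R_2(\hat m)$, up to logarithms | Behavior |
|---|---|---|
| $d=2$ | $n^{-1/3}$ | consistent, but slower than the minimax rate $n^{-2/3}$ |
| $d=3$ | $1$ | bounded away from zero in probability |
| $d\ge4$ | $n^{(d-3)/(d+1)}$ | diverges in probability |

## 3 Boundary-corrected estimator

The excess loss comes from extrapolation outside the hull of the design, which suggests truncating the estimator. Put $M=\max_i|Y_i|$ and
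$$\tilde m(x)=\max\{-M,\min\{\hat m(x),M\}\}.$$
This estimator has no tuning parameter and requires no further optimization. It need not be convex where the truncation binds.

**Theorem 3.1.** *Suppose that Assumption 2.1 holds. There are constants $C$ and $a$, which depend on $m$ only through $b$, such that for all large $n$*
$$\mathbb E\,R_2(\tilde m)\le C(\log n)^a\,n^{-2/(d+1)} .$$

On an ellipsoid with Gaussian errors, the minimax risk over convex functions bounded by $b$ is at least $cn^{-2/(d+1)}$; see Han and Wellner (2016), Theorem 2.4. Thus $\tilde m$ is minimax optimal up to logarithms, and unlike bounded least squares it does not require knowledge of $b$.

## 4 Conclusion

On smooth, positively curved supports, unrestricted convex least squares is inconsistent in squared error as soon as there are three regressors. The cause is a few nearly degenerate configurations at the edge of the design, and truncation removes their effect.

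Two questions remain open. We have not removed the logarithmic factor in Theorem 2.2. We also do not treat polytopal supports, where the hull has far fewer vertices and we expect the boundary to matter much less.

## Appendix

Rescale $\Omega$ to have diameter at most one. Put $h=n^{-2/(d+1)}$, so that
$$nh=N=h^{-(d-1)/2},\qquad nh^{(d+1)/2}=1 .$$
For a unit vector $u$, let $z(u)$ be the boundary point with outer normal $u$, and put
$$\delta_u(x)=\langle u,z(u)-x\rangle,\qquad C(u,s)=\{x\in\Omega:\delta_u(x)\le s\},\qquad t(x)=\min_u\delta_u(x).$$
We call $C(u,s)$ a cap of height $s$. For $x\in\Omega$, $t(x)$ is the distance to $\partial\Omega$. Let $e_i=\hat\theta_i-m(X_i)$.

The constants $c$, $C$, $a$ may change from line to line. They depend only on $p$ and the quantities in the assumptions. We use repeatedly that the $s$-neighborhood of the boundary of a convex subset of $\Omega$ has probability at most $Cs$.

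Replacing a solution $f$ by $\max(f,-M)$ cannot increase any absolute residual. Hence
$$\hat\theta_i\ge-M\quad\text{for all }i.\tag{A.1}$$

### A.1 Inconsistency at the boundary

We place a prescribed configuration of points in each of many disjoint caps. This device comes from variance lower bounds for random polytopes; see Reitzner (2005).

**Coordinates.** Let $r$ and $K$ be as in Lemma SM.1. In the cap $C(u,h)$ write
$$x=z(u)+\sqrt{rh}\,y-hwu,\qquad y\in u^\perp,\quad w\in\mathbf R .$$
For large $n$, the inner ball and Lemma SM.1(a) give
$$\{|y|^2\le w\le1\}\subset\Omega\subset\{|y|^2\le (K/r)w\}.\tag{A.2}$$
The cap is $\Omega\cap\{w\le1\}$. A subset of $\Omega$ with volume $v$ in these coordinates has probability of order $v/n$.

**Base and apex.** Let $y_1,\dots,y_d$ be the vertices of a regular simplex in $u^\perp$ centered at zero, with $|y_l|=1/2$. A *base* consists of points $V_1,\dots,V_d$ with $V_l$ within a small fixed distance $\tau$ of $(y_l,1/2)$.

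A base spans a simplex $\Delta$ in a hyperplane $w=\pi(y)$, where $|\pi(y)-1/2|\le C\tau(1+|y|)$. Put
$$q(x)=\pi(y)-w,\qquad \rho_0=\frac1{4d},\qquad T=\{|y|\le\tfrac14,\ \tfrac18\le w\le\tfrac14\}\subset\Omega .$$
By (A.2), we can fix $\tau$ so small that for every base:

- $\Delta\supset\{q=0,\ |y|\le2\rho_0\}$;
- $q\ge1/8$ on $T$;
- $q\le-w/4\le-1/4$ and $|y|\le C|q|$ on $\Omega\setminus C(u,h)$.

An *apex* is a point $A$ with $|y_A|\le\rho_0$ and $0<q(A)\le\gamma$. Here $\gamma\le\gamma_0$, and $\gamma_0$ is a small constant. Given the base, the set of apexes has probability of order $\gamma/n$.

Let $x\in T$ or $x\in\Omega\setminus C(u,h)$. The line through $x$ and $A$ meets $\{q=0\}$ at
$$v(x)=A+\frac{q(A)}{q(A)-q(x)}(x-A).$$
By the last two properties above, the $y$-coordinates of $v(x)$ and $A$ differ by at most $C\gamma$. For small $\gamma_0$, the first property therefore gives
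$$v(x)\in\Delta.\tag{A.3}$$

**Lemma A.1.** *Suppose that $C(u,h)$ contains exactly $d+1$ design points, which form a base and an apex $A$. Let $\theta^\circ$ be the fitted values, and $M^\circ$ the largest $|Y_i|$, in the sample without $A$. Suppose that for some $L\ge0$*
$$\max_l\theta^\circ(V_l)\le L,\qquad Y_A\ge L+1,\qquad 4\gamma(L+M^\circ)\le1 .$$
*Then every $f\in\mathcal S_n$ satisfies $f\ge1/(8\gamma)$ on $T$.*

*Proof.* We first show that $\theta=(\theta^\circ,Y_A)$ is feasible in the full sample, by giving a supporting plane at every point.

Let $X_j$ lie outside the cap, and let $\ell$ be a supporting plane of $\theta^\circ$ at $X_j$. Then $\ell\le L$ on $\Delta$. By (A.3), $v(X_j)=(1-\lambda)A+\lambda X_j\in\Delta$, where
$$\frac{\lambda}{1-\lambda}=\frac{q(A)}{|q(X_j)|}\le4\gamma .$$
Applying (A.1) to the reduced sample, we get
$$\ell(A)\le\frac{L-\lambda\theta_j^\circ}{1-\lambda}\le L+4\gamma(L+M^\circ)\le Y_A .$$
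Thus $\ell$ also supports $\theta$.

For each of the $d+1$ remaining points $W$, we find an affine function $\varphi_W$ that vanishes at $W$ and is positive at all other design points. Then $\theta(W)-\zeta\varphi_W$ is a supporting plane for large $\zeta$.

For $A$, take $\varphi_A=q(A)-q$. For $V_l$, take $\varphi_{V_l}=-q+\kappa(1-\beta_l)$. Here $\beta_l(x)$ is the $l$-th barycentric coordinate of $y$ with respect to the $y$-coordinates of the base, and $\kappa>0$ is a small constant. This function has the required signs:

- It vanishes at $V_l$ and equals $\kappa$ at the other base points.
- Outside the cap, $|1-\beta_l|\le C|q|$, so it is positive for small $\kappa$.
- At $A$, we have $1-\beta_l\ge c$, so it is positive for small $\gamma_0$.

Hence $\theta$ is feasible. Its sum of squared residuals equals the minimum for the reduced sample, which is a lower bound for the full sample. Therefore $\hat\theta=\theta$.

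Now let $f\in\mathcal S_n$. Then $f\le L$ on $\Delta$ and $f(A)\ge L+1$. For $x\in T$ we have $A=(1-\lambda)v(x)+\lambda x$ with $\lambda=q(A)/q(x)\le8\gamma$. By (A.3) and convexity, $L+1\le(1-\lambda)L+\lambda f(x)$. Thus $f(x)\ge1/\lambda\ge1/(8\gamma)$. ∎

**Proof of Theorem 2.1.** Choose $J\asymp N$ unit vectors $u_k$ at mutual distances greater than $\sqrt{2Kh}$. By Lemma SM.1(b), the caps $C_k=C(u_k,h)$ are disjoint. By Lemma SM.1(d), $P(C_k)\asymp1/n$.

Fix $L\ge\max(2b,1)$. For $0<\Lambda\le L$, put
$$p_L=\Pr(\varepsilon\ge L+1+b)>0,\qquad \gamma=\frac{\Lambda}{p_LN}.$$
For $n$ large, depending only on $L$, we have $\gamma\le\gamma_0$, $16b\gamma\le1$, and $4\gamma(L+\log n)\le1$. The constants $c$ and $C$ below do not depend on $L$ or $\Lambda$.

*Existence of a configuration.* Let $\mathcal A_k$ be the event that $C_k$ contains exactly $d+1$ design points, forming a base and an apex with $\varepsilon_A\ge L+1+b$. Let $\omega_k\asymp\gamma p_Ln^{-d-1}$ be the probability that $d+1$ given observations, in a given order, form such a configuration. Then
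$$\Pr(\mathcal A_k)=\frac{n!}{(n-d-1)!}\,\omega_k\,(1-P(C_k))^{n-d-1}\asymp\frac\Lambda N .$$
For $k\ne l$,
$$\Pr(\mathcal A_k\cap\mathcal A_l)=\frac{n!}{(n-2d-2)!}\,\omega_k\omega_l\,(1-P(C_k)-P(C_l))^{n-2d-2}\le\Big(1+\frac Cn\Big)\Pr(\mathcal A_k)\Pr(\mathcal A_l).$$
The sum $Z=\sum_k\mathbb 1_{\mathcal A_k}$ has $\mathbb EZ\asymp\Lambda$. By the Cauchy–Schwarz inequality,
$$\Pr(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\Big(1+\frac Cn+\frac C\Lambda\Big)^{-1}.\tag{A.4}$$

*The fit on the base.* Let $\mathcal B$ be the event that some $\mathcal A_k$ occurs and that, after deleting its apex, either $\max_l\theta^\circ(V_l)>L$ or $M^\circ>\log n$.

By symmetry, we may take the apex to be observation $n$, at the cost of a factor $n$. The first $n-1$ observations determine the bases, $\theta^\circ$, and $M^\circ$. Given these observations, the last one is an apex with a large error over a given base with probability at most $C\gamma p_L/n$. Since the caps are disjoint,
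$$\Pr(\mathcal B)\le C\gamma p_L\Big(\mathbb E\,\#\{j<n:\theta^\circ_j>L\}+J\Pr(M^\circ>\log n)\Big).$$
If $\theta_j^\circ>L$, then $\theta_j^\circ-m(X_j)>L/2$. Lemma SM.3, applied to $n-1$ observations, bounds the expected count by $CN/L^2$. Also, $\Pr(M^\circ>\log n)\to0$ by sub-Gaussianity. Therefore
$$\Pr(\mathcal B)\le C\Lambda\,(L^{-2}+o(1)),\tag{A.5}$$
where the $o(1)$ term does not depend on $\Lambda$.

*Conclusion.* On $\{Z>0\}\setminus\mathcal B$, Lemma A.1 applies. Every $f\in\mathcal S_n$ then exceeds $m$ by at least $1/(16\gamma)$ on a set of probability at least $c/n$. Hence
$$R_p(f)\ge c\Big(\frac{p_L}{\Lambda}\Big)^p\frac{N^p}{n}.\tag{A.6}$$

For (i), take $\Lambda=L$. By (A.4) and (A.5), the probability of this event is at least $1-C/L-o(1)$, and $L$ is arbitrary.

For (ii), let $\Lambda\le1$, so that (A.4) is at least $c\Lambda$. Fix $L$ so large that (A.5) is at most $c\Lambda/2$ for large $n$. Then take $\Lambda$ to be a small multiple of $x^{-1/p}$ in (A.6). ∎

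**Proof of Remark 2.1.** Inequality (A.1) and Lemma SM.3 hold for the smaller class, with the same proofs. Choose the $u_k$ in a fixed closed spherical cap contained in the open positive orthant.

In Lemma A.1, the planes $\ell$ can now be chosen with nonnegative gradients. In the original coordinates, each $-\varphi_W$ has gradient $u_k/h+O(h^{-1/2})$, which is positive for large $n$. So $\theta$ is feasible for the smaller class, and the rest of the proof is unchanged. ∎

### A.2 Proofs of the upper bounds

**A regular event.** Write $\#H$ for the number of design points in a set $H$. Half-spaces form a Vapnik–Chervonenkis class. By the relative deviation inequalities for such classes (Boucheron, Bousquet, and Lugosi, 2005, Theorem 5.1), with probability at least $1-n^{-2}$,
$$\#H\le2nP(H)+C\log n,\qquad nP(H)\le2\,\#H+C\log n\tag{A.7}$$
for all open or closed half-spaces $H$.

Under (A.7) and Lemma SM.1(d), a cap without design points has height at most
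$$\delta_n=C(\log n)^{2/(d+1)}h .$$
Let $\mathcal P$ be the convex hull of the design. It follows that $\mathcal P$ contains $\{t>\delta_n\}$ and that every point of $\Omega$ is within $\delta_n$ of $\mathcal P$.

Let $s_k=2^kh$ and $s^*=C_0\delta_n$. For each $s_k\in[s^*,1]$, take the ellipsoids $E$ of Lemma SM.2 at scale $s_k$. In affine coordinates in which $E$ is the unit ball, cover $E$ by grid cubes of side
$$\eta_k=\big(C_1\,2^{-k(d+1)/2}\log n\big)^{1/d}.$$
Given $C_1$, choose $C_0$ so large that these cubes lie in $2E$ and that $s^*>2\delta_n$. Each cube has probability of order $C_1\log n/n$, and there are $O(n)$ cubes in total.

Let $\mathcal E$ be the event that (A.7) holds, that every cube contains a design point, and that $b\le M\le C\sqrt{\log n}$. For large $C_1$ and $C$, we have $\Pr(\mathcal E^c)\le Cn^{-2}$.

On $\mathcal E$, Lemma SM.4 and (A.1) give
$$\max\{M,\max_i|\hat\theta_i|\}\le B:=C(\log n)^{(d+4)/2}.$$
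Hence $\hat m\le B$ on $\mathcal P$. Some design point is the center of a ball of fixed radius contained in $\mathcal P$, so its supporting plane has slope at most $CB$. Consequently, $\hat m\ge-CB$ on $\Omega$.

**The error inside the hull.** Work on $\mathcal E$. For each of the ellipsoids above, $4E\subset\mathcal P$. Both $\hat m$ and $m$ are convex and bounded by $CB$ on $4E$. Their difference is thus $CB$-Lipschitz on $2E$ in the normalized coordinates. Comparing it on each cube with its value at a design point of that cube, we get
$$\int_E(\hat m-m)^2\,\mathrm dP\le\frac{C\log n}{n}\sum_{X_i\in4E}e_i^2+CB^2\eta_k^2P(4E).$$
The sets $4E$ have bounded overlap, and those at scale $s_k$ have total probability at most $Cs_k$. Moreover,
$$\sum_ks_k\eta_k^2\le C(\log n)^{2/d}\,h\sum_k2^{-k/d}.$$
Summing over the ellipsoids gives
$$\int_{\{t\ge2s^*\}}(\hat m-m)^2\,\mathrm dP\le C(\log n)^a\Big(h+\frac1n\sum_ie_i^2\Big).\tag{A.8}$$

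**Proof of Theorem 3.1.** On $\mathcal E$ we have $M\ge b$, so $|\tilde m-m|\le\min\{|\hat m-m|,2B\}$. The layer $\{t<2s^*\}$ has probability at most $Cs^*$. Thus $R_2(\tilde m)$ satisfies the bound in (A.8). By Lemma SM.3, the expectation of this bound is at most $C(\log n)^ah$.

By the Cauchy–Schwarz inequality, the event $\mathcal E^c$ contributes at most $\mathbb E[(M+b)^2\mathbb 1_{\mathcal E^c}]\le C\log n/n$. ∎

**Proof of Theorem 2.2.** Write $\hat m=\min(\hat m,B)+(\hat m-B)_+$.

On $\mathcal E$, the first term is bounded by $CB$ in absolute value and equals $\hat m$ on $\mathcal P$. As in the previous proof, its squared error is $O_P((\log n)^ah)$. Its $p$-th power loss is therefore $O_P((\log n)^ah^{\min(p,2)/2})$, by Jensen's inequality if $p\le2$ and by boundedness if $p>2$.

For the second term, let $\mathcal P_i$ be the hull of the design without $X_i$. Let $D_i$ be the distance from $X_i$ to $\partial\mathcal P_i$, which is almost surely positive. On $\mathcal E$,
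$$|\nabla\ell_i|\le2B/D_i.\tag{A.9}$$
To see this, consider two cases.

- If $X_i\in\mathcal P_i$, then $\ell_i\le B$ on the ball of radius $D_i$ around $X_i$, while $\ell_i(X_i)\ge-B$. This gives (A.9).
- If $X_i\notin\mathcal P_i$, there is a unit vector $v$ with $\langle v,X_j-X_i\rangle\le-D_i$ for all $j\ne i$. Then $2Bv/D_i$ is the gradient of a supporting plane at $X_i$, and (A.9) follows from the minimality of $|\nabla\ell_i|$.

Since $\ell_i\le B$ on $\mathcal P$, (A.9) implies $\ell_i-B\le2B\delta_n/D_i$ on $\Omega$. The set $\{\ell_i>B\}$ contains no design point, so by (A.7) it has probability at most $C\log n/n$. Hence
$$\int(\hat m-B)_+^p\,\mathrm dP\le\frac{C\log n}{n}\Big(B\delta_n\sum_iD_i^{-1}\Big)^p .$$

Finally, $X_i$ is independent of $\mathcal P_i$, so $\Pr(D_i\le s)\le Cs$. Thus $\min_iD_i>n^{-2}$ with probability tending to one, and $\mathbb E[D_i^{-1}\mathbb 1\{D_i>n^{-2}\}]\le C\log n$. It follows that $\sum_iD_i^{-1}=O_P(n\log n)$. Since $nh=N$, the last display is $O_P((\log n)^aN^p/n)$. ∎

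Corollary 2.1 follows because $N^p/n\to0$ exactly when $p<(d+1)/(d-1)$, while $N^p/n\ge1$ otherwise.

## Supplementary Material: additional technical results

The first two lemmas are elementary versions, for smooth bodies, of the cap covering technique of Bárány and Larman (1988).

By Blaschke's rolling theorem (Schneider, 2014, Section 3.2), there are $0<r<R$ with the following property. For every $u$, the set $\Omega$ contains the ball of radius $r$ centered at $z(u)-ru$ and is contained in the ball of radius $R$ centered at $z(u)-Ru$.

**Lemma SM.1.** *There is $K\ge1$ such that for all unit vectors $u,u'$, all $x\in\Omega$, and all $s>0$:*

*(a) $|x-z(u)|^2\le K\delta_u(x)$;*

*(b) $|u-u'|^2\le K(\delta_u(x)+\delta_{u'}(x))$;*

*(c) $\delta_{u'}(x)\le K(\delta_u(x)+|u-u'|^2)$;*

*(d) $P(C(u,s))\asymp\min(s,1)^{(d+1)/2}$.*

*Consequently, if $C(u,s)$ meets $C(u',s')$ and $s'\le s$, then $C(u',\lambda s')\subset C(u,3K^2\lambda s)$ for all $\lambda\ge1$.*

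*Proof.* Write $z=z(u)$ and $z'=z(u')$. The outer ball gives (a) with constant $2R$, and the two balls together give (d).

The point $z-ru+ru'$ lies in $\Omega$, which yields $\delta_{u'}(z)\ge r|u-u'|^2/2$. By (a), $\delta_{u'}(z)\ge|z-z'|^2/(2R)$. The same bounds hold for $\delta_u(z')$. Moreover,
$$\delta_{u'}(z)+\delta_u(z')=\langle u-u',z-z'\rangle .$$
It follows that $r|u-u'|\le|z-z'|\le R|u-u'|$ and $\delta_{u'}(z)\le R|u-u'|^2$.

Now (b) follows from (a) and the triangle inequality. Part (c) follows from (a) and the identity
$$\delta_{u'}(x)=\delta_{u'}(z)+\delta_u(x)+\langle u'-u,z-x\rangle .$$
For the last claim, (b) gives $|u-u'|^2\le2Ks$, and we apply (c). ∎

**Lemma SM.2.** *For $0<s\le1$, the layer $\{s\le t<2s\}$ is covered by at most $Cs^{-(d-1)/2}$ ellipsoids $E$, each of volume of order $s^{(d+1)/2}$ and diameter at most $C\sqrt s$. The concentric dilates $4E$ lie in $\{s/2\le t\le3s\}$, and no point belongs to more than $C$ of them.*

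*Proof.* Let $\mathcal U$ be a maximal $\sqrt s$-separated set of unit vectors, so that $|\mathcal U|\le Cs^{-(d-1)/2}$. By Lemma SM.1(c), the caps $C(u,3Ks)$ with $u\in\mathcal U$ cover the layer.

By Lemma SM.1(a), each such cap has bounded diameter in the norm
$$\|v\|_u^2=\langle u,v\rangle^2/s^2+|v|^2/s .$$
Cover its intersection with the layer by a bounded number of $\|\cdot\|_u$-balls of a small fixed radius $\kappa$, centered in that intersection. These balls are the ellipsoids $E$.

Let $x$ be a center and $\|v\|_u\le4\kappa$. For every $u'$ we have $\delta_{u'}(x)\ge s$. By Lemma SM.1(b), for small $\kappa$,
$$|\langle u',v\rangle|\le4\kappa s+4\kappa\sqrt s\,|u-u'|\le C\kappa\,\delta_{u'}(x)\le\tfrac12\delta_{u'}(x).$$
Thus $4E\subset\{s/2\le t\le3s\}\cap C(u,5Ks)$. By Lemma SM.1(b), a point belongs to boundedly many of the caps $C(u,5Ks)$, $u\in\mathcal U$. ∎

The next lemma bounds the fitted values on average. Its proof applies an offset argument, as in Liang, Rakhlin, and Sridharan (2015), on each ellipsoid. We use two standard results.

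- **Entropy** (Bronshtein, 1976). On the unit ball, the convex functions that are bounded by $\Gamma$ and are $\Gamma$-Lipschitz have $x$-entropy at most $C(\Gamma/x)^{d/2}$ in the supremum norm.
- **Chaining.** Let $\mathcal G\subset\mathbf R^k$ contain zero, have Euclidean radius at most $\varrho$, and have Euclidean $x$-entropy $H(x)$. Then for $0\le\eta\le\varrho$,
$$\Big(\mathbb E\sup_{g\in\mathcal G}\langle\varepsilon,g\rangle^2\Big)^{1/2}\le C\Big(\sqrt k\,\eta+\varrho+\int_\eta^\varrho\sqrt{H(x)}\,\mathrm dx\Big).$$
This is Dudley's inequality (Vershynin, 2018, Section 8.1) stopped at scale $\eta$, with the remainder bounded by the Cauchy–Schwarz inequality.

**Lemma SM.3.** *Under Assumption 2.1, $\mathbb E\sum_ie_i^2\le CN\log n$. If $m$ is Lipschitz, then $\mathbb E\sum_ie_i^2\le CN$.*

*Proof.* **Step 1: decomposition.** Take the ellipsoids of Lemma SM.2 at all scales $s_k=2^kh\le1$, $k\ge0$. Partition $\{t\ge h\}$ into nonrandom sets $Q_E\subset E$. Each point lies in at most $K_0$ of the sets $4E$, for a constant $K_0$. Put $\kappa=1/(K_0+1)$.

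Since $\hat\theta$ is a projection on a convex set containing $(m(X_i))_i$, we have $\sum_ie_i^2\le\sum_i(2\varepsilon_ie_i-e_i^2)$. Therefore
$$\sum_ie_i^2\le\frac1\kappa\sum_{t(X_i)<h}\varepsilon_i^2+\sum_EW_E,$$
where
$$W_E=\sup_{f\text{ convex}}\Big\{2\sum_{X_i\in Q_E}\varepsilon_i(f-m)(X_i)-\kappa\sum_{X_i\in4E}(f-m)^2(X_i)\Big\}.$$
The first term has expectation at most $Cnh=CN$.

Fix $E$ at scale $s_k$. Let $\nu=nP(4E)\asymp2^{k(d+1)/2}$, and let $\omega\le2b$ be the oscillation of $m$ on $4E$. Put
$$\alpha=\nu^{-1/(d+1)}+\omega^{2/3},\qquad\Gamma=\nu^{(d-1)/(d+1)}\alpha .$$
Note that $\alpha\le C$ and $\Gamma\ge c$. We claim that
$$\mathbb EW_E\le C\Gamma.\tag{SM.1}$$
Given the claim, the ellipsoids at scale $s_k$ contribute at most $CN(2^{-k/2}+\omega_k^{2/3})$, where $\omega_k$ is the largest oscillation at that scale. There are $O(\log n)$ scales, which gives the first assertion. If $m$ is Lipschitz, then $\omega_k\le C\sqrt{s_k}$ and the sum over $k$ is $O(N)$. It remains to prove (SM.1).

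**Step 2: local boundedness.** Use coordinates in which $E$ is the unit ball, and put $\|g\|^2=\nu^{-1}\sum_{X_i\in4E}g(X_i)^2$. Consider the balls of radius $1/4$ centered at the origin and at the points of a fixed $1/4$-net of the sphere of radius 3.

Let $G$ be the event that each of these balls contains at least $c\nu$ design points and that $4E$ contains at most $2\nu$. By Chernoff's bound, $\Pr(G^c)\le Ce^{-c\nu}$. Since $W_E\le\kappa^{-1}\sum_{X_i\in Q_E}\varepsilon_i^2$, we get $\mathbb E[W_E\mathbb 1_{G^c}]\le C$.

On $G$, for any convex $f$, each ball contains a point at which $|f|\le C\|f\|$. The hull of the outer points contains $2E$, so $f\le C\|f\|$ on $2E$.

Let $x_0$ be the point in the central ball. For $x\in2E$, the point $x'=(3x_0-x)/2$ is in $2E$, and
$$f(x)\ge3f(x_0)-2f(x')\ge-C\|f\| .$$
Thus $f$ is bounded by $C\|f\|$ on $2E$ and is $C\|f\|$-Lipschitz on $E$.

Apply this to $f-m(0)$. The convex functions with $\|f-m\|\le\rho$ then have $x$-entropy at most $C((\rho+\omega)/x)^{d/2}$ in the supremum norm on $E$.

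**Step 3: chaining.** Put $\rho^2=\Gamma/\nu$ and
$$S=\sup\Big\{\sum_{X_i\in Q_E}\varepsilon_i(f-m)(X_i):\ f\text{ convex},\ \|f-m\|\le\rho\Big\}.$$
Conditionally on a design in $G$, for $0\le\eta\le\rho$,
$$(\mathbb ES^2)^{1/2}\le C\Big(\nu\eta+\sqrt\nu\rho+\sqrt\nu\int_\eta^\rho\Big(\frac{\rho+\omega}{x}\Big)^{d/4}\mathrm dx\Big).$$

If $d=2$, take $\eta=0$. The bound is at most $C(\Gamma^{1/2}+\nu^{1/4}\omega^{1/2}\Gamma^{1/4})$. This is at most $C\Gamma$, because $\nu^{1/3}\omega^{2/3}\le\Gamma$.

If $d\ge3$, take $\eta=\min\{\rho,(\rho+\omega)\nu^{-2/(d+1)}\}$ and substitute $x=(\rho+\omega)y$. For $d=3$, the integral of $y^{-3/4}$ converges at zero. For $d\ge4$, use $y^{-d/4}\le y^{-(d+1)/4}$ on $(0,1]$. In both cases the bound is at most $C\nu^{(d-1)/(d+1)}(\rho+\omega)$. This is at most $C\Gamma$, because $\rho\le\alpha^{3/2}\le C\alpha$ and $\omega\le C\alpha$.

Finally, the class of convex functions is convex and contains $m$. So for any convex $f$, the noise sum is at most $S\max\{1,\|f-m\|/\rho\}$. Maximizing over the value of $\|f-m\|$ gives
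$$W_E\le2S+\frac{S^2}{\kappa\Gamma}.$$
Taking expectations proves (SM.1). ∎

The last lemma bounds the fitted values uniformly. It uses an iteration over level sets in the style of De Giorgi.

**Lemma SM.4.** *If (A.7) holds, then $\max_i\hat\theta_i\le CM(\log n)^{(d+3)/2}$.*

*Proof.* We may assume $M>0$. Put $\mathcal N(L)=\#\{i:\hat\theta_i\ge L\}$ and fix $2M\le L'<L$. Call $\ell_i$ *steep* if $\max_j\ell_i(X_j)\ge L$. Let $g$ be the maximum of the planes that are not steep, with $g=-\infty$ if there are none, and put
$$I=\{j:g(X_j)<\hat\theta_j\}.$$
The set $I$ contains every $j$ with $\hat\theta_j\ge L$. Also, $\ell_j$ is steep for every $j\in I$.

**Step 1: lowering the steep planes.** For small $\eta>0$, the convex function $\max(g,\hat m-\eta)$ lowers the fitted values in $I$ by $\eta$ and leaves the others unchanged. Optimality therefore gives $\sum_{j\in I}(\hat\theta_j-Y_j)\le0$. By (A.1), each term is at least $-2M$. Hence
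$$(L-M)\,\mathcal N(L)\le2M|I|.\tag{SM.2}$$

**Step 2: counting $I$.** Put $\lambda=(L+M)/(L-L')$. We show that
$$|I|\le C\lambda^{(d+1)/2}(\log n)\,\mathcal N(L').\tag{SM.3}$$
If some steep plane is constant, then $\mathcal N(L')=n$ and this is trivial.

Otherwise, for $j\in I$ write $\ell_j=L'+\mu(s-\delta_u)$ with $\mu>0$. Steepness implies that $\mu s\ge L-L'$ and that the cap $C(u,s)=\Omega\cap\{\ell_j\ge L'\}$ contains a design point. Every design point in this cap has a fitted value of at least $L'$. Since $\ell_j(X_j)\ge-M$,
$$\delta_u(X_j)\le s+(L'+M)/\mu\le\lambda s .$$

Go through these finitely many caps in order of decreasing height, and keep a cap if it is disjoint from all those already kept. By Lemma SM.1, every $X_j$ with $j\in I$ lies in $C(u,3K^2\lambda s)$ for some kept cap $C(u,s)$. By (A.7), Lemma SM.1(d), and $\#C(u,s)\ge1$,
$$\#C(u,3K^2\lambda s)\le C\lambda^{(d+1)/2}(\log n)\,\#C(u,s).$$
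The kept caps are disjoint and contain at most $\mathcal N(L')$ design points in total. This proves (SM.3).

**Step 3: iteration.** Let $k_n=\lceil\log_2n\rceil+1$, and put
$$L_0=C_2M(\log n)^{(d+3)/2},\qquad L_k=L_0(1+k/k_n),\quad k=1,\dots,k_n .$$
For consecutive levels, $\lambda\le3k_n$. If $C_2$ is large, (SM.2) and (SM.3) give $\mathcal N(L_k)\le\mathcal N(L_{k-1})/2$. Hence $\mathcal N(2L_0)\le n2^{-k_n}<1$. ∎
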